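# The superposition operator problem in fractional Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the functions $f$ for which $g\mapsto f\circ g$ maps $F^s_{p,q}(\mathbb R^n)$, or its subspace of bounded functions, into itself. The result holds in every dimension, for all $s>1$, $1\le p<\infty$ and $1\le q\le\infty$ with $(s,p)\ne(2,1)$. For bounded functions the condition is that $f(0)=0$ and that $f'$ is locally a pointwise multiplier of $F^{s-1}_{p,q}(\mathbb R)$. This proves the Bourdaud–Moussai–Sickel conjecture for Triebel–Lizorkin spaces and also settles the range $1<s\le1+1/p$. For Besov spaces we show that the conjecture can fail, and we determine exactly when it holds.

## 1. Introduction

All functions are real valued, $1\le p<\infty$ and $1\le q\le\infty$. A Borel function $f:\mathbb R\to\mathbb R$ *acts* on a space $E$ if $f\circ g\in E$ for all $g\in E$. The superposition operator problem asks for a description of the acting functions. Recall that $H^{s,p}=F^s_{p,2}$ for $p>1$, and $W^{s,p}=F^s_{p,p}$ for nonintegral $s$.

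### Previous results

See [RS, BS, B2] for surveys. For $0<s<1$, and for $W^{1,p}$ by Marcus and Mizel [MM], the answer is a local or global Lipschitz condition. After Dahlberg's work [D], Bourdaud [B1] solved the problem for Sobolev spaces of integer order. When $1+1/p<s<n/p$, only linear functions act, which is why one also considers bounded $g$.

The central conjecture, due to Bourdaud, Moussai and Sickel (see [BS]), can be stated as follows, with $E=F$ or $E=B$.

> **(C)** Let $s>1+1/p$. Then $f$ acts on $E^s_{p,q}(\mathbb R^n)\cap L^\infty$ if and only if $f$ is continuous, $f(0)=0$, and $f$ belongs locally to $E^s_{p,q}(\mathbb R)$.

Necessity is classical. To our knowledge, the best results for fractional $s>1$ are the following.

* For $n=1$ and $p>1$, (C) was proved for $F^s_{p,q}$ in [BMS1] and for $B^s_{p,q}$ in [Mo1, BMS2]. For $n\ge2$, the known sufficient conditions require more of $f$ or of $g$; see [BS].
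* Brezis and Mironescu [BrM] treated $g\in W^{s,p}\cap W^{1,sp}$ when $f$ has bounded derivatives up to order $\lceil s\rceil$.
* For $1<s<1+1/p$ there are sufficient conditions [BMe, BK, Mo2]. For necessary conditions see [BS, BMS3]. No characterization was known for $1<s\le 1+1/p$, even for $H^{s,2}(\mathbb R)$.
* For the critical case $s=n/p$, a uniformly local necessary condition was obtained in [AB].

### New results

Write $F=F^s_{p,q}$. Let $\mathcal M$ be the space of pointwise multipliers of $F^{s-1}_{p,q}(\mathbb R)$, with the operator norm. The subscript "loc" means membership after multiplication by any $C_c^\infty$ function. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-1,1]$.

**Theorem 1.** *Let $s>1$ and $(s,p)\neq(2,1)$. If $f$ is Lipschitz, $f(0)=0$ and $f'\in\mathcal M$, then*
$$\|f\circ g\|_{F(\mathbb R^n)}\le C\|f'\|_{\mathcal M}\big(\|g\|_{F(\mathbb R^n)}+\|\nabla g\|_{sp}^{s}\big).$$

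**Theorem 2.** *Let $s>1$ and $(s,p)\ne(2,1)$. A function $f$ acts on one of the following spaces if and only if it is locally Lipschitz, $f(0)=0$, and the corresponding condition holds.*

| | Space | Condition |
|---|---|---|
| (a) | $F(\mathbb R^n)\cap L^\infty$ | $f'\in\mathcal M_{\rm loc}$ |
| (b) | $F(\mathbb R^n)$, $s=n/p$, $p>1$ | $f'\in\mathcal M$ |
| (c) | $F(\mathbb R^n)$, $s<n/p$ | $\sup_{\lambda\ge1}\Vert\chi\, f'(\lambda\,\cdot)\Vert_{\mathcal M}<\infty$ |

Outside cases (b) and (c) we have $F(\mathbb R^n)\subset L^\infty$, so (a) applies. If $s>1+1/p$, then $F^{s-1}_{p,q}(\mathbb R)$ is an algebra, and (a) is exactly (C) for $E=F$. For smaller $s$, multipliers of Sobolev spaces have explicit capacitary descriptions [MS].

With the classical results above, Theorem 2 solves the problem for every $W^{s,p}(\mathbb R^n)$, $1\le p<\infty$, and every $H^{s,p}(\mathbb R^n)$, $1<p<\infty$, with $s>0$.

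**Theorem 3.** *Let $s>1+1/p$. Statement (C) holds for $B^s_{p,q}(\mathbb R^n)$ if and only if*
$$s>n/p,\qquad\text{or}\qquad s=n/p\ \text{ and }\ q\le n-1,\qquad\text{or}\qquad s<n/p\ \text{ and }\ q\le p .$$

We do not treat $F^2_{1,q}$, or Besov spaces with $p\neq q$ and $s\le1+1/p$.

### Method

We use the idea of Koskela, Yang and Zhou [KYZ] that a grand Littlewood–Paley function, a supremum over all scales and all test functions with vanishing moments, is a Hajłasz gradient. Related maximal functions go back to Calderón; see [DS]. The main new point is that such a gradient can be pushed forward along the fibres of $g$ (Lemma 4). It also controls how often $g$ crosses a level with a given slope (Lemma 3). The use of intervals of monotonicity goes back to [BMe].

## 2. Preliminaries

Throughout, $s>1$ and
$$\alpha=s-1,\qquad\beta=s-1/p,\qquad m=\lfloor s\rfloor .$$
We write $I(x,t)=[x-t,x+t]$, $\langle u\rangle_I$ for the mean of $u$ on $I$, and $M$ for the Hardy–Littlewood maximal operator. For functions on $\mathbb R$ put
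$$\omega_ku(x,t)=\inf_{\deg P\le k}\ \sup_{I(x,t)}|u-P|,\qquad D_ku(x)=\big\|t^{-s}\omega_ku(x,t)\big\|_{L^q(dt/t)},$$
$$Su(x)=\Big\|t^{-s}\int_{I(x,t)}|u-u(x)|\Big\|_{L^q(dt/t)},$$
where $t\in(0,\infty)$. By monotonicity in $t$, each of these norms controls the corresponding supremum.

We use the following standard facts. Each norm equivalence also characterizes membership.

**(P1) Fubini property** [T3, Theorem 4.4]. With $x'$ denoting the variables other than $x_i$,
$$\|u\|_{F(\mathbb R^n)}^p\approx\sum_i\int\|u(\cdot,x')\|_{F(\mathbb R)}^p\,dx'.$$

**(P2) Oscillations** [T2, §3.5.1]. For bounded continuous $u$ and $k\ge m$, we have $\|u\|_{F(\mathbb R)}\approx\|u\|_p+\|D_ku\|_p$.

**(P3) Lifting and differences** [T1, §§2.3.8, 2.5.11]. We have $\|u\|_{F(\mathbb R)}\approx\|u\|_p+\|u'\|_{F^\alpha_{p,q}}$. If $s<2$, then $\|u\|_{F^\alpha_{p,q}(\mathbb R)}\approx\|u\|_p+\|Su\|_p$.

In (P2) and (P3) one may equally restrict to $t<1$, since the remaining parts are bounded by $C\|u'\|_p$ and $C\|u\|_p$ respectively. Elements of $F(\mathbb R)$ are bounded and locally absolutely continuous.

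**(P4) Multipliers** [RS, Chapter 4; T2, §2.4.7]. We have $\|\phi\|_\infty\lesssim\|\phi\|_{\mathcal M}\approx\sup_b\|\chi\,\phi(b+\cdot)\|_{\mathcal M}$.

**(P5) Homogeneity** [T3, §5.16]. If $u$ is supported in a fixed ball and $0<r\le1$, then $\|u(\cdot/r)\|_{F(\mathbb R^n)}\approx r^{n/p-s}\|u\|_{F(\mathbb R^n)}$.

By duality, $\omega_mg(x,t)$ is the supremum of $|\int g\,d\nu|$ over all measures on $I(x,t)$ of total variation at most one whose moments up to order $m$ vanish. So the function $h$ below is a grand function of the kind used in [KYZ].

**Lemma 1.** *Let $g$ be bounded and continuous on $\mathbb R$, let $1<\sigma<2$, and put*
$$h(x)=C_0\sup_{t>0}t^{-\sigma}\omega_mg(x,t)$$
*with $C_0=C_0(m,\sigma)$ large. Wherever $h(x)<\infty$, the derivative $g'(x)$ exists and*
$$|g(z)-g(x)-g'(x)(z-x)|\le h(x)|z-x|^\sigma\qquad(z\in\mathbb R).\tag{1}$$
*If also $h(z)<\infty$, then*
$$|g'(x)-g'(z)|\le|x-z|^{\sigma-1}\big(h(x)+h(z)\big).\tag{2}$$

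*Proof.* Let $A$ be the supremum, and let $\sum_ja_{k,j}(\cdot-x)^j$ be a best approximation of $g$ on $I(x,2^k)$. Then $|a_{k,j}-a_{k+1,j}|\lesssim A2^{k(\sigma-j)}$.

For $j\ge2$, boundedness of $g$ gives $a_{k,j}\to0$ as $k\to+\infty$. Hence $|a_{k,j}|\lesssim A2^{k(\sigma-j)}$. For $j=0,1$, the coefficients have limits $a_j$ as $k\to-\infty$, and $|a_{k,j}-a_j|\lesssim A2^{k(\sigma-j)}$.

Thus $|g-a_0-a_1(\cdot-x)|\lesssim A2^{k\sigma}$ on $I(x,2^k)$, which proves (1). Combining (1) at $x$ and at $z$ gives (2). ∎

If $|g|\le1$, taking $|z-x|=h(x)^{-1/\sigma}$ in (1) gives
$$|g'|\le3h^{1/\sigma}.\tag{3}$$
For $\sigma<s$, the bound $\omega_mg\lesssim\min(1,t^sD_mg)$ then gives $h^{1/\sigma}\lesssim(D_mg)^{1/s}$. With (P1) and (P2), we recover the Gagliardo–Nirenberg inequality
$$\|\nabla g\|_{sp}^s\lesssim\|g\|_\infty^{s-1}\|g\|_{F(\mathbb R^n)}.\tag{4}$$

It suffices to prove Theorem 1 for $n=1$: one then takes $p$-th powers, integrates over lines, and applies (P1). We normalize $\|f'\|_{\mathcal M}=1$, so that $\|f\circ g\|_p\lesssim\|g\|_p$. The ranges $s>1+1/p$ and $1<s<2$ together cover all cases.

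## 3. Proof of Theorem 1 for $s>1+1/p$

Here $\beta>1$ and $sp>2$, so we can fix $\sigma$ and $\kappa$ with
$$\frac s\beta<\sigma<\min(2,s),\qquad\frac{\sigma}{\sigma-1}<\kappa<sp.\tag{5}$$
Let $g\in C^1(\mathbb R)$ be bounded, take $h$ from Lemma 1, and set
$$\Lambda=|g'|+h^{1/\sigma}.$$

**Lemma 2.** *Suppose $\operatorname{Lip}f\lesssim1$ and $\omega_mf(y,t)\lesssim\min(t,t^\beta)$ for all $y,t$. Then*
$$\omega_{m^2}(f\circ g)(x,t)\lesssim\omega_mg(x,t)+\omega_mf\big(g(x),4t|g'(x)|\big)+\min\big\{(t\Lambda(x))^\sigma,(t\Lambda(x))^{\sigma\beta}\big\}.$$

*Proof.* Let $A=\sup_{I(x,t)}|g-g(x)|$, and let $P$ be a best approximation of $g$ on $I(x,t)$ of degree at most $m$. Then $|P-g(x)|\le2A$ there. Let $Q$ be a best approximation of $f$ on $I(g(x),2A)$ of degree at most $m$. The polynomial $Q\circ P$ has degree at most $m^2$, and on $I(x,t)$
$$|f\circ g-Q\circ P|\le(\operatorname{Lip}f)\,\omega_mg(x,t)+\omega_mf(g(x),2A).$$
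By (1), $2A\le\max\{4t|g'(x)|,\,4(t\Lambda(x))^\sigma\}$. ∎

For $\lambda>0$, let $\mathcal I_\lambda$ be the family of components of $\{|g'|>\lambda/2\}$ that meet $\{|g'|>\lambda\}$. These intervals are bounded because $g$ is. Put
$$N(\lambda)=\sum_{I\in\mathcal I_\lambda}\big(1+|g(I)|\big),\qquad\|H\|_{\rm ul}=\sup_y\int_y^{y+1}H .$$

**Lemma 3.** *For every Borel function $H\ge0$,*
$$\int_{|g'|>\lambda}H(g)\,dx\le\lambda^{-1}N(\lambda)\|H\|_{\rm ul}.$$
*Moreover,*
$$N(\lambda)\lesssim\lambda^{1-\kappa}\int_{\Lambda>\lambda/2}\Lambda^\kappa .$$

*Proof.* On each $I\in\mathcal I_\lambda$ the function $g$ is monotone, so
$$\int_IH(g)|g'|=\int_{g(I)}H\le(1+|g(I)|)\|H\|_{\rm ul}.$$
This gives the first bound.

Next, $|g(I)|=\int_I|g'|\lesssim\lambda^{1-\kappa}\int_I\Lambda^\kappa$. It remains to show that $1\lesssim\lambda^{1-\kappa}\int_I\Lambda^\kappa$ when $|g(I)|\le1$. In that case $|I|\le2/\lambda$.

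Put $r=\kappa/\sigma$, so that $(\sigma-1)r>1$. If $J\subset I$ is an interval and $J'$ is one of its halves, (2) gives
$$|\langle g'\rangle_J-\langle g'\rangle_{J'}|\lesssim|J|^{\sigma-1-1/r}\|h\|_{L^r(I)}.$$
Summing along successive bisections yields $\operatorname{osc}_Ig'\lesssim|I|^{\sigma-1-1/r}\|h\|_{L^r(I)}$. This oscillation is at least $\lambda/2$. Hence
$$\lambda^r\lesssim\lambda^{1-(\sigma-1)r}\int_I\Lambda^\kappa,$$
as required. ∎

Now let $g\in F(\mathbb R)$; in the present range $g\in C^1$. By (P3) and (P4), $\operatorname{Lip}f\lesssim1$, and on each interval of length $4$ the function $f$ agrees, up to an additive constant, with a function of $F$-norm $\lesssim1$. Using (P2) for $t\le1$, and $\omega_mf(y,t)\lesssim t$ for $t\ge1$, we get
$$\|(D_mf)^p\|_{\rm ul}\lesssim1 .$$
For $z\in I(y,t)$ we have $\omega_mf(y,t)\le\omega_mf(z,2t)\lesssim t^sD_mf(z)$. Averaging $p$-th powers in $z$ gives $\omega_mf(y,t)\lesssim t^\beta$ for $t\le1$.

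So Lemma 2 applies. Since $\sigma<s<\sigma\beta$, it yields
$$D_{m^2}(f\circ g)\lesssim D_mg+|g'|^s\,(D_mf)(g)+\Lambda^s.\tag{6}$$
Split according to $2^j<|g'|\le2^{j+1}$. By Lemma 3,
$$\int|g'|^{sp}(D_mf)^p(g)\lesssim\sum_{j\in\mathbb Z}2^{j(sp-1)}N(2^j)\lesssim\sum_j2^{j(sp-\kappa)}\int_{\Lambda>2^{j-1}}\Lambda^\kappa\lesssim\int\Lambda^{sp}.$$

Finally put $U=(D_mg)^{1/s}+Mg'$. Then $\omega_mg\lesssim\min\{(tU)^s,tU\}\le(tU)^\sigma$, so $\Lambda\lesssim U$. Therefore
$$\|\Lambda\|_{sp}^s\lesssim\|g\|_F+\|g'\|_{sp}^s.$$
The theorem follows from (6) and (P2). ∎

## 4. Proof of Theorem 1 for $1<s<2$

Call $w\ge0$ a *Hajłasz gradient* of $v$ if
$$|v(y)-v(z)|\le|y-z|^\alpha\big(w(y)+w(z)\big)$$
for all $y,z$ outside a null set.

**Lemma 4.** *Let $g\in F(\mathbb R)$ and*
$$v(y)=\Big(\sum_{g(x)=y}|g'(x)|^{sp-1}\Big)^{1/p}.$$
*Then $\|v\|_p=\|g'\|_{sp}^s$, and $v$ has a Hajłasz gradient of $L^p$-norm $\lesssim\|g\|_F$.*

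*Proof.* Use Lemma 1 with $\sigma=s$, so that $h\lesssim D_1g\in L^p$. The area formula reads
$$\int\Phi|g'|\,dx=\int\sum_{g(x)=y}\Phi(x)\,dy\qquad(\Phi\ge0).$$
It shows that almost every fibre consists only of points where $h<\infty$ and $g'\ne0$. We consider only such fibres. Put
$$\rho(x)=h(x)|g'(x)|^{-1/p},\qquad w(y)=\Big(\sum_{g(x)=y}\rho(x)^p\Big)^{1/p}.$$
The area formula gives $\|v\|_p=\|g'\|_{sp}^s$ and $\|w\|_p\le\|h\|_p$.

Fix two levels $y,z$ and let $\delta=|y-z|>0$. For $x\in g^{-1}(y)$ put $r_x=2\delta/|g'(x)|$. Call $x$ *good* if $h(x)(2r_x)^\alpha\le|g'(x)|/2$. If $x$ is not good, rearranging gives
$$|g'(x)|^\beta\le8\delta^\alpha\rho(x).\tag{7}$$

If $x$ is good, (1) gives
$$|g(\xi)-y-g'(x)(\xi-x)|\le\tfrac12|g'(x)||\xi-x|\qquad(\xi\in I(x,2r_x)).$$
So $x$ is the only point of $g^{-1}(y)$ in $I(x,2r_x)$. Also, the numbers $g(x\pm r_x)-y$ have opposite signs and modulus at least $\delta$. Hence there is $x^*\in I(x,r_x)$ with $g(x^*)=z$.

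The map $x\mapsto x^*$ is injective. Indeed, if $x_1^*=x_2^*$ and $r_{x_1}\ge r_{x_2}$, then $x_2\in I(x_1,2r_{x_1})$, so $x_2=x_1$.

We claim that
$$|g'(x)|^\beta\le|g'(x^*)|^\beta+C\delta^\alpha\big(\rho(x)+\rho(x^*)\big).\tag{8}$$
This is clear if $|g'(x^*)|\ge|g'(x)|$. Otherwise (2) gives
$$|g'(x)|^\beta-|g'(x^*)|^\beta\lesssim|g'(x)|^{\beta-1}r_x^\alpha\big(h(x)+h(x^*)\big)\lesssim\delta^\alpha\,\frac{h(x)+h(x^*)}{|g'(x)|^{1/p}},$$
which implies (8).

Take $\ell^p$-norms over $g^{-1}(y)$ in (7) and (8), noting that $\beta p=sp-1$. By injectivity,
$$v(y)\le v(z)+C\delta^\alpha\big(w(y)+w(z)\big).$$
Exchanging $y$ and $z$ completes the proof. ∎

The next lemma reflects the known independence of Triebel–Lizorkin capacities of $q$ [AH, Chapter 4]. Its proof is the usual selection of principal intervals. Below, $J$ ranges over dyadic intervals of length at most one, and $z_J$ is the centre of $J$.

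**Lemma 5.** *If $v\in L^p(\mathbb R)$ has a Hajłasz gradient $w\in L^p$, there are $c_J\ge0$ with*
$$|v|\le\sum_Jc_J|J|^\alpha1_J\quad\text{a.e.},\qquad\Big\|\sum_Jc_J1_J\Big\|_p\lesssim\|v\|_p+\|w\|_p .$$

*Proof.* Replace $w$ by $w+|v|$. Put $w_J=\langle w^{1/2}\rangle_J^2$ and $W=(M(w^{1/2}))^2$, so that $\|W\|_p\lesssim\|w\|_p$. Choose a nonexceptional point $y_J\in J$ with $w(y_J)\le w_J$.

For almost every $y$, we have $v(y_J)\to v(y)$ as $J\ni y$ shrinks, because $w_J\le W(y)$. Telescoping gives
$$|v(y)|\lesssim\sum_{J\ni y}|J|^\alpha w_J .$$

Select all $J$ of length one. Going down in size, select $J$ if $w_J>2w_{J'}$, where $J'$ is its smallest selected strict ancestor. By summing a geometric series, we may restrict the last sum to selected intervals. Along the selected intervals containing $y$, the numbers $w_J$ at least double and are bounded by $W(y)$. Their sum is therefore at most $2W(y)$.

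Take $c_J=Cw_J$ for selected $J$, and $c_J=0$ otherwise. ∎

We now smooth this majorant. Fix $\tau\in(1-\alpha,1)$. Let $\varphi$ be either $\chi^2$ or $2(1+|y|)^{-\tau}$, and put
$$V(y)=\sum_Jc_J|J|^\alpha\varphi\Big(\frac{y-z_J}{|J|}\Big).\tag{9}$$
For both choices of $\varphi$,
$$\int_{I(y,t)}|\varphi-\varphi(y)|\lesssim t(1+|y|)^{-\tau}\min\Big\{1,\frac t{1+|y|}\Big\},$$
so $S\varphi\lesssim(1+|y|)^{-\tau-\alpha}$.

Set $Z=\sum_Jc_J(M1_J)^{\tau+\alpha}$. Since $\tau+\alpha>1$, the Fefferman–Stein vector-valued maximal inequality gives $\|Z\|_p\lesssim\|\sum c_J1_J\|_p$. Moreover, $SV\lesssim Z$ wherever $V$ is finite.

For the first choice of $\varphi$ we have $V\lesssim Z$. For the second, $V\lesssim Z$ on each bounded set, provided the intervals in the sum lie in a bounded set; this is because $|J|+|y-z_J|$ is then bounded. In both situations $V$ is finite almost everywhere, and
$$V\ge|v|\quad\text{a.e.},\qquad\|SV\|_p\lesssim\|v\|_p+\|w\|_p.\tag{10}$$

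We also record the elementary inequality
$$\big|S(\phi u)-|u|\,S\phi\big|\le\|\phi\|_\infty Su.\tag{11}$$

To prove Theorem 1, let $\phi$ be a bounded Borel representative of $f'$. Compare $f\circ g$ first with $f(g(x)+g'(x)(\cdot-x))$, and then with $f(g(x))+\phi(g(x))g'(x)(\cdot-x)$. This gives
$$\omega_1(f\circ g)(x,t)\le\|\phi\|_\infty\int_{I(x,t)}|g'-g'(x)|+\int_{I(g(x),\,t|g'(x)|)}|\phi-\phi(g(x))| .$$
Hence
$$D_1(f\circ g)\lesssim Sg'+|g'|^s(S\phi)(g).$$
Take $v$ from Lemma 4, and $V$ from (9) with $\varphi=\chi^2$. By the area formula, (10) and (11),
$$\big\||g'|^s(S\phi)(g)\big\|_p=\|v\,S\phi\|_p\le\|V S\phi\|_p\lesssim\|V\|_{F^\alpha_{p,q}}\lesssim\|g\|_F+\|g'\|_{sp}^s .$$
With (P2) and (P3), this completes the proof of Theorem 1. ∎

## 5. Necessity of the multiplier condition

We keep the assumptions of Theorem 2. Say that $f$ *acts locally* if $f\circ g\in F_{\rm loc}(\mathbb R)$ for every $g\in F_{\rm loc}(\mathbb R)$.

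**Proposition 6.** *If $f$ acts locally, then $f$ is locally Lipschitz and $f'\in\mathcal M_{\rm loc}$.*

*Proof.* **Step 1: continuity.** Taking $g(x)=x$ shows that $f\in F_{\rm loc}$. So $f$ agrees almost everywhere with a continuous function $\tilde f$. Given $y$, take a smooth $g$ with $g=y$ on $(-\infty,0]$ and $g'>0$ on $(0,\infty)$. Since $f\circ g$ has a continuous representative, $f(y)=\tilde f(y)$.

If $s>1+1/p$, the algebra property now finishes the proof. Assume from here on that $1<s<2$.

**Step 2: the Lipschitz condition.** This is Igari's comb argument; see [B2]. Suppose $f$ is not locally Lipschitz. Then there are $y_j\to y_*$ and $\delta_j>0$ with
$$|f(y_j+\delta_j)-f(y_j)|=L_j\delta_j=O(1),\qquad L_j\to\infty.$$
Put $\nu_j=(\delta_jL_j^{1/2})^{-1/s}$, which tends to infinity. Choose disjoint intervals $I_i\subset(0,1)$, and $\chi_i\in C_c^\infty(I_i)$ equal to one near a nondegenerate closed interval $I_i'$. Let
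$$u_{ij}(x)=\chi_i(x)\big(y_j-y_*+\delta_j\sin^2(\nu_jx)\big).$$
Then $\|u_{ij}\|_F\le C_i(|y_j-y_*|+\delta_j\nu_j^s)\to0$ as $j\to\infty$.

Consider second differences at consecutive multiples of $\pi/(2\nu_j)$. For large $j$ they give
$$\omega_1\big(f(y_*+u_{ij})\big)(x,t)\ge L_j\delta_j/2\qquad(x\in I_i',\ \ \pi\le\nu_jt\le2\pi).$$
Choose $j(i)$ growing fast enough, and set $g=y_*+\sum_iu_{i,j(i)}$. Then $g\in F_{\rm loc}$, while
$$\|D_1(f\circ g)\|_p\gtrsim L_{j(i)}^{1/2}|I_i'|^{1/p}\to\infty.$$
This is impossible, since $f\circ g-f(y_*)$ has compact support and so belongs to $F$.

**Step 3: a test homeomorphism.** Let $\psi\in C_c^\infty$ be the identity on a large interval. By Theorem 1, $\psi$ acts locally. Replacing $f$ by $f\circ\psi-f(0)$, we may assume that $f$ is $L$-Lipschitz with compact support. Put $\phi=f'$.

By (11) and the closed graph theorem, it suffices to show that $v\,S\phi\in L^p$ for every compactly supported $v\in F^\alpha_{p,q}(\mathbb R)$. Averaging over the interval between two points shows that $CSv$ is a Hajłasz gradient of $v$.

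Apply Lemma 5 and keep only those $J$ that meet the support of $v$. Let $V$ be $1$ plus the sum (9), with $\varphi=2(1+|y|)^{-\tau}$. Then $V\ge|v|$, $SV\in L^p$, and $V$ is bounded near infinity. Since $\tau<1$, each summand satisfies the $A_1$ condition with the same constant. Therefore
$$\langle V\rangle_I\le C\inf_IV\qquad\text{for all intervals }I.\tag{12}$$

Let $g$ be the inverse of $\gamma(y)=\int_0^yV^{-1/\beta}$. Both are increasing, locally absolutely continuous homeomorphisms of $\mathbb R$, and $g'=V(g)^{1/\beta}$ almost everywhere. Fix a point $x$ where this holds, and write $y=g(x)$ and $\lambda=g'(x)$.

By Jensen's inequality and (12), $|\gamma(z)-\gamma(y)|\ge|z-y|/(C\lambda)$ for all $z$. Hence
$$g(I(x,t))\subset I:=I(y,C\lambda t).$$
We claim that
$$\int_{I(x,t)}|g'-\lambda|\lesssim\frac1{V(y)}\int_I|V-V(y)|.\tag{13}$$
If $\langle V\rangle_I\le V(y)/2$, the right side is at least $|I|/2$, and the left side is at most $|I|+2\lambda t\lesssim|I|$. Otherwise (12) gives $V\gtrsim V(y)$ on $I$. The left side equals
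$$\int_{g(I(x,t))}\big|1-(V(z)/V(y))^{-1/\beta}\big|\,dz,$$
and (13) follows because $a\mapsto a^{-1/\beta}$ is Lipschitz on $[c,\infty)$ for $c>0$.

By (13), $Sg'(x)\lesssim\lambda^sV(y)^{-1}SV(y)$. The change of variables $y=g(x)$ satisfies
$$\lambda^{sp}\,dx=V(y)^p\,dy.\tag{14}$$
Thus $\|Sg'\|_p\lesssim\|SV\|_p<\infty$.

Also $|g'(x)|\le\langle g'\rangle_{I(x,1)}+CSg'(x)$, so $g'\in L^p_{\rm loc}$, and $g'$ is bounded near infinity. Applying (11) to a cutoff times $g'$ shows that $g'$ belongs locally to $F^\alpha_{p,q}$. Hence $g\in F_{\rm loc}$.

**Step 4: a reverse chain rule.** By hypothesis, the compactly supported function $f\circ g$ lies in $F$. So $u=(f\circ g)'=\phi(g)g'$ satisfies $Su\in L^p$.

The set $I(y,\lambda t)\setminus g(I(x,t))$ has measure at most $\int_{I(x,t)}|g'-\lambda|$. Therefore, for almost every $x$,
$$\begin{aligned}\int_{I(y,\lambda t)}|\phi-\phi(y)|&\le\int_{I(x,t)}|u-\phi(y)g'|+2L\int_{I(x,t)}|g'-\lambda|\\&\le\int_{I(x,t)}|u-u(x)|+3L\int_{I(x,t)}|g'-\lambda|.\end{aligned}$$
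It follows that $\lambda^sS\phi(y)\le Su(x)+3L\,Sg'(x)$. By (14), $VS\phi\in L^p$, and hence $vS\phi\in L^p$. ∎

**Corollary 7.** *Let $(f_k)$ be a family of functions such that $(f_k\circ g)$ is bounded in $F_{\rm loc}(\mathbb R)$ for each $g\in F_{\rm loc}(\mathbb R)$. Then $\sup_k\|\chi f_k'\|_{\mathcal M}<\infty$.*

*Proof.* It suffices to treat sequences. The $f_k$ are continuous by Proposition 6, and taking $g(x)=x$ shows that they are locally uniformly bounded. For $c\in\ell^1$, the function $\sum c_kf_k$ acts locally. By Proposition 6, the linear map $c\mapsto\chi(\sum c_kf_k)'$ takes $\ell^1$ into $\mathcal M$. It is continuous into distributions, so it is bounded by the closed graph theorem. ∎

## 6. Proof of Theorem 2

**Sufficiency.** For (a), cut off $f'$ outside an interval containing $0$ and the range of $g$, and apply Theorem 1 and (4). For (b), apply Theorem 1 and the Sobolev embedding $F^{n/p}_{p,q}(\mathbb R^n)\subset W^{1,n}$.

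For (c), first let $g\in F(\mathbb R)$, and put $\tilde f_\lambda(y)=\int_0^y\chi(z)f'(\lambda z)\,dz$. Since $g$ is bounded, $f\circ g=\lambda\tilde f_\lambda(g/\lambda)$ for large $\lambda$. Theorem 1 gives
$$\|f\circ g\|_{F(\mathbb R)}\lesssim\|g\|_{F(\mathbb R)}+\lambda^{1-s}\|g'\|_{sp}^s .$$
The last norm is finite by (4). Let $\lambda\to\infty$, and then apply (P1).

**Necessity.** Taking $g=0$ gives $f(0)=0$. For $g\in F_{\rm loc}(\mathbb R)$ consider $G(x)=\Psi(x)g(x_1)$, where $\Psi$ is a product cutoff equal to one on a large cube. By (P1), $G\in F(\mathbb R^n)\cap L^\infty$, and the norm of $f\circ G$ controls the corresponding local norm of $f\circ g$. So $f$ acts locally in all three cases, and Proposition 6 proves (a).

Now suppose that $f$ acts on $F(\mathbb R^n)$. There are $\varepsilon,K>0$ such that
$$\|G\|_F\le\varepsilon,\quad\operatorname{supp}G\subset\{|x|\le1\}\quad\Longrightarrow\quad\|f\circ G\|_F\le K.\tag{15}$$
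This is a standard observation [B2]. Otherwise we could sum widely separated translates of functions $G_j$ with $\|G_j\|_F\le2^{-j}$ and $\|f\circ G_j\|_F\ge j$, contradicting the action.

*Case (c).* Put $f_\lambda(y)=f(\lambda y)/\lambda$, and fix $G=\Psi\,g(x_1)$ as above. For $\lambda\ge1$ define $r$ by $\lambda r^{n/p-s}=\eta$, where $\eta=\eta(G)>0$ is small. By (P5), (15) applies to $\lambda G(\cdot/r)$. A second use of (P5) gives $\|f_\lambda\circ G\|_F\lesssim K/\eta$, uniformly in $\lambda$. Now apply Corollary 7.

*Case (b).* Put $f^b=f(b+\cdot)-f(b)$. Let $\Psi$ now be a product cutoff supported in the unit ball and equal to one near $0$. The function $\theta=k^{-1}\sum_{j=1}^k\Psi(2^j\cdot)$ equals one near $0$, and the atomic decomposition theorem gives
$$\|\theta\|_F\lesssim k^{-1}\Big\|\sum_{j=1}^k2^{jn/p}1_{\{|x|\le2^{-j}\}}\Big\|_p\lesssim k^{1/p-1}.$$
Given $b$, choose $k$ with $\|b\theta\|_F\le\varepsilon/2$. For $G$ supported in the unit ball and small $r$,
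$$(f^b\circ G)(\cdot/r)=f\circ\big(b\theta+G(\cdot/r)\big)-f\circ(b\theta).$$
By (P5) and (15), $\sup_b\|f^b\circ G\|_F\lesssim K$ whenever $\|G\|_F$ is small enough.

Let $g\in F(\mathbb R)$ and $x_0\in\mathbb R$, and put $u_r=g(x_0+r\cdot)-g(x_0)$. As $r\to0$, $u_r\to0$ locally uniformly and $\|D_mu_r\|_p=r^\beta\|D_mg\|_p\to0$. For a cutoff $\psi$,
$$\omega_{2m}(\psi u_r)(x,t)\le\|\psi\|_\infty\,\omega_mu_r(x,t)+2\sup_{I(x,t)}|u_r|\ \omega_m\psi(x,t).$$
So (P2), with $t<1$, and (P1) show that $\Psi\,u_r(x_1)\to0$ in $F(\mathbb R^n)$. Consequently $f^b(g-g(x_0))$ is bounded in $F$ on a fixed neighbourhood of $x_0$, uniformly in $b$.

Taking $g(x)=x$ near $x_0=0$ gives $\sup_b|f^b(y)|<\infty$ for small $y$, and then for all $y$ by iteration. Since
$$f^b\circ g=f^{b+g(x_0)}\big(g-g(x_0)\big)+f^b(g(x_0)),$$
a partition of unity shows that $(f^b)$ satisfies the hypothesis of Corollary 7. By (P4), $f'\in\mathcal M$. ∎

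## 7. Besov spaces: proof of Theorem 3

Let $s>1+1/p$ and $B=B^s_{p,q}$. Write $\omega^i_k$ for $\omega_k$ taken in the variable $x_i$. For $u\in B(\mathbb R^n)$, the Littlewood–Paley series $\sum_{k\ge0}u_k$ converges in $C^1_b$ on almost every line parallel to an axis. This follows from Bernstein's inequality on lines, because $\sum_k2^{k(1+1/p)}\|u_k\|_p<\infty$.

For each integer $\ell\ge m$ we have
$$\|u\|_B\approx\|u\|_p+\sum_i\Big\|\big(2^{ks}\|\omega^i_\ell u(\cdot,2^{-k})\|_p\big)_{k\in\mathbb Z}\Big\|_{\ell^q}.\tag{16}$$
The bound "$\lesssim$" follows from the characterization of $B$ by coordinate differences of order $\ell+1$ [T1, §2.5.13], since oscillations dominate these differences.

For "$\gtrsim$", Taylor's formula gives $\|\omega^i_\ell u_j(\cdot,t)\|_p\lesssim t^a\|\partial_i^au_j\|_p$ for $a=1$ and $a=m+1$. Sum over $j$, using $1<s<m+1$. The same summation shows that, for arbitrary smooth $u_j$,
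$$\|\partial_i^au_j\|_p\le2^{j(a-s)}e_j\quad(0\le a\le m+1,\ 1\le i\le n)\quad\Longrightarrow\quad\Big\|\sum_{j\ge0}u_j\Big\|_B\lesssim\|e\|_{\ell^q}.\tag{17}$$

### The positive cases

After rescaling and cutting off, we may assume $|g|\le1$ and $f\in B(\mathbb R)$, with $f(0)=0$. Constants may depend on $f$. The function $f$ is Lipschitz. Averaging $\omega_mf(y,t)\le\omega_mf(z,2t)$ as in Section 3 gives $\omega_mf(y,t)\lesssim t^\beta$. So Lemma 2 applies.

Fix a direction $i$. Define $\Lambda$ and $N$ on each line in that direction, with the parameters (5). For $k\in\mathbb Z$ put
$$a_k=2^{ks}\|\omega_mf(\cdot,2^{-k})\|_p,\qquad c_k=2^{ks}\|\omega_m^ig(\cdot,2^{-k})\|_p,$$
$$b_k^p=2^{k(sp-1)}\int N(2^k)\,dx',\qquad d_k^p=2^{ksp}\,\big|\{\Lambda>2^k\}\big|.$$
By (16), $a,c\in\ell^q$.

By (3), if $\Lambda(x)>2^l$ then $\omega_m^ig(x,2^{-k})\gtrsim2^{(l-k)\sigma}$ for some $k$. Since $|g|\le1$, this forces $k\ge l-C$. Chebyshev's inequality and Lemma 3 give, respectively,
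$$d_l^p\lesssim\sum_{k\ge l-C}2^{-(k-l)(s-\sigma)p}c_k^p,\qquad b_j^p\lesssim\sum_{l\ge j-1}2^{-(l-j)(sp-\kappa)}d_l^p .$$
Hence $d,b\in\ell^q$.

Now integrate the $p$-th power of Lemma 2. Split the second term according to the dyadic size of $|\partial_ig|$ and use Lemma 3. Split the third according to the dyadic size of $\Lambda$. For some $\epsilon>0$ this gives
$$2^{ksp}\|\omega^i_{m^2}(f\circ g)(\cdot,2^{-k})\|_p^p\lesssim c_k^p+\sum_jb_j^p\,a_{k-j-3}^p+\sum_l2^{-\epsilon|k-l|}d_l^p .$$
The right side lies in $\ell^{q/p}$ provided $b\in\ell^{\min(p,q)}$. This proves (C) whenever $q\le p$.

It remains to prove $b\in\ell^p$ when $s>n/p$, or when $s=n/p$ and $q\le n-1$. Put $r=sp-1>p$, and let $\operatorname{Var}_r$ denote the $r$-variation on a line.

Each $I\in\mathcal I_{2^j}$ contains an open interval on which $2^{j-1}<|\partial_ig|<2^j$, with these two values attained at its endpoints. These intervals are disjoint over all $I$ and $j$. As $|g(I)|\le2$, it follows that
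$$\sum_jb_j^p\lesssim\int\operatorname{Var}_r\big(\partial_ig(\cdot,x')\big)^r\,dx'.$$

For smooth $u$ we have $\operatorname{Var}_r(u)^r\lesssim\int|u|^{r-1}|u'|$, by comparison with the total variation of $u|u|^{r-1}$. Apply this to the derivatives of the Littlewood–Paley pieces $g_k$. Bernstein's inequality then yields Peetre's estimate
$$\operatorname{Var}_r\big(\partial_ig(\cdot,x')\big)\lesssim\sum_{k\ge0}X_k(x'),\qquad X_k(x')=2^{k(1+1/r)}\|g_k(\cdot,x')\|_{L^r(\mathbb R)}.$$
So it suffices to show that $\sum X_k\in L^r(dx')$. Put $e_k=2^{ks}\|g_k\|_p$, so that $e\in\ell^q$.

If $s>n/p$, then $\|X_k\|_r^r\le e_k^p\|g_k\|_\infty^{r-p}$ decays geometrically, and we are done.

If $s=n/p$ and $q\le n-1$, then $r=n-1$ and $e\in\ell^r$. Bernstein's inequality in mixed norms gives
$$\|X_k\|_p\lesssim2^{k(1-r/p)}e_k,\qquad\|X_k\|_\infty\lesssim2^ke_k .$$
With $t_k=2^{-kr/p}$ and $\vartheta=1-p/r$, this says
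$$\max\{\|X_k\|_p,\ t_k\|X_k\|_\infty\}\lesssim t_k^\vartheta e_k.$$
By the $J$-method of real interpolation, $\sum X_k\in(L^p,L^\infty)_{\vartheta,r}=L^r$. This proves all the positive cases.

### The counterexamples

For $l\ge1$, choose positive integers $K_l$ and amplitudes $A_l=2^{\mu_l-l}\le1$, with $\mu_l\in\mathbb Z$, as follows.

* If $s<n/p$ and $q>p$, take $A_l=1$ and $K_l=\lceil2^{l(n-sp)}/l\rceil$.
* If $s=n/p$ and $q>n-1$, take $K_l=1$ and $A_l\approx l^{-1/(n-1)}$.

In both cases
$$\big(A_lK_l^{1/p}2^{l(s-n/p)}\big)_l\in\ell^q,\qquad K_l\,2^{l(sp-n)}A_l^{sp-1}\approx1/l.\tag{18}$$

Take $\psi\in C_c^\infty(\mathbb R^n)$ with $\psi(x)=x_1$ on $[0,1]^n$. With widely separated points $x_{l,\nu}$, put
$$g(x)=\sum_{l\ge1}A_l\sum_{\nu=1}^{K_l}\psi\big(2^l(x-x_{l,\nu})\big).$$
By (17) and (18), $g\in B(\mathbb R^n)\cap L^\infty$.

Suppose (C) holds. By the closed graph theorem, the linear map $f\mapsto f\circ g$ is then bounded from $\{f\in B(\mathbb R):f(0)=0\}$ to $B(\mathbb R^n)$. Take a nonzero $\eta\in C_c^\infty((1/2,1))$ and put
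$$f_T(y)=\sum_{j=1}^T2^{-j\beta}\eta(2^jy).$$
By (17), $\|f_T\|_B\lesssim T^{1/q}$.

Suppose $k\ge l$ and $j=k-\mu_l\in[1,T]$. For $z\in[2^{-k-1},2^{-k}]\times[0,2^{-l}]^{n-1}$ we have
$$(f_T\circ g)(x_{l,\nu}+z)=2^{-j\beta}\eta(2^kz_1).$$
Since $\eta$ is not a polynomial on $[1/2,1]$, it follows that $\omega_m^1(f_T\circ g)(\cdot,2^{-k})\gtrsim2^{-j\beta}$ on each of these $K_l$ boxes. By (18), their contribution to $2^{ksp}\|\omega^1_m(f_T\circ g)(\cdot,2^{-k})\|_p^p$ is at least a constant times
$$2^{ksp}\,K_l\,2^{-k-l(n-1)}\,2^{-(k-\mu_l)(sp-1)}\approx1/l .$$

Fix $R\ge2$. There are $T-O_R(1)$ values of $k$ that are admissible for every $l\le R$, and the boxes for different $l$ are disjoint. By (16),
$$\liminf_{T\to\infty}\frac{\|f_T\circ g\|_B}{\|f_T\|_B}\gtrsim(\log R)^{1/p}.$$
Letting $R\to\infty$ contradicts boundedness. So (C) fails in these cases. ∎
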